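\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{R}P}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Weakly exact tori in McDuff and torus bundle domains]{A short proof of the classification of weakly exact tori in McDuff and torus bundle domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitroglou Rizell showed that McDuff and torus bundle domains contain no Lagrangian Klein bottles, and that their weakly exact Lagrangian tori become standard in a finite cover. We give a shorter proof, in which every case is reduced by explicit formulas to a question about $T^*\T^2$. The Floer-theoretic displacement argument and the theorems of Jaco and Scott on surface groups are no longer needed.
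\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

A \textbf{Liouville domain} $(V,\lambda)$ is a compact manifold with a symplectic form $\omega=d\lambda$ whose Liouville vector field $\zeta$, given by $\iota_\zeta\omega=\lambda$, points out of the boundary. A Lagrangian $L\subset V$ is \textbf{exact} if $\lambda|_{TL}$ is exact, \textbf{weakly exact} if $\omega$ vanishes on $\pi_2(V,L)$, and \textbf{incompressible} if $\pi_1(L)\to\pi_1(V)$ is injective. By Stokes' theorem, exact Lagrangians and incompressible Lagrangians are weakly exact. All Lagrangians below are closed, connected, embedded, and disjoint from the boundary.

McDuff \cite{McD}, Geiges \cite{Gei} and Mitsumatsu \cite{Mit} found Liouville structures on products $M^3\times I$. These have disconnected boundary and so are not Weinstein. We consider the two classical families, which are defined in Section \ref{sec:domains}.
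\begin{itemize}
\item In a \emph{torus bundle domain}, $M$ is a $\T^2$-bundle over $S^1$ with hyperbolic monodromy. The domain is fibred by Lagrangian tori, the \textbf{standard fibres}.
\item In a \emph{McDuff domain}, $M$ is the unit cotangent bundle of a closed hyperbolic surface $\Sigma$. Each simple closed geodesic gives rise to Lagrangian \textbf{circle-bundle tori}, some of which are exact.
\end{itemize}
Cieliebak--Lazarev--Massoni--Moreno \cite{CLMM} constructed the exact tori in the second family, and excluded exact tori and exact Klein bottles from the first. Dimitroglou Rizell then proved the following classification, which is the first main theorem of \cite{DR2}. (The results of that paper on symplectic and wrapped Floer cohomology are independent of it, and we do not treat them.)

\begin{mainthm}[\cite{DR2}]\label{thm:a}
Let $V$ be a McDuff or torus bundle domain. Every closed Lagrangian $L\subset V$ is diffeomorphic to $\T^2$ or to $\#^{2k}\RP^2$ for some $k\ge2$. If $L$ is a weakly exact torus, then it is incompressible and the following holds.
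\begin{enumerate}
\item \emph{Torus bundle domains:} For every $k\geq 1$, the torus $L$ lifts to the cover $V_k\to V$ induced by the $k$-fold cover of $S^1$. For all sufficiently large $k$, the lift is Hamiltonian isotopic in $V_k$ to a standard fibre.
\item \emph{McDuff domains:} In the cover $V'\to V$ induced by some finite cover of $\Sigma$, the torus $L$ has a lift which is isotopic to a circle-bundle torus through weakly exact Lagrangians. If $L$ is exact, this lift is Hamiltonian isotopic in $V'$ to an exact circle-bundle torus.
\end{enumerate}
\end{mainthm}

Our purpose is to give a simpler proof. We keep the idea, due to \cite{CLMM} and \cite{DR2}, of lifting $L$ to an infinite cover. Like \cite{DR2}, we quote the non-existence of Lagrangian Klein bottles in $\C^2$ and the classification of weakly exact tori in $T^*\T^2$. Both are implicit in the statement of Theorem \ref{thm:a}; see Remark \ref{rmk:necessary}. Beyond textbook facts, our only other input is that surface groups are residually finite. The savings are the following.
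\begin{itemize}
\item In \cite{DR2}, compressible tori are excluded by a theorem of Lalonde--Sikorav \cite{LS}, which is proved there by Floer homology. We use instead that weak exactness \emph{descends} along coverings. Closing up a cylinder to a torus then makes incompressibility a consequence of the classification in $T^*\T^2$, which is needed anyway. The same step disposes of Klein bottles.
\item For McDuff domains, we always take the cover defined by the stabiliser of an axis in $\HH^2$. A single identity of two-forms shows that it lies in $\T^2\times(\text{half-plane})$. This replaces the homological argument, Jaco's theorem \cite{Jac}, and the two separate models in \cite[Lemmas 3.9 and 3.10]{DR2}.
\item That stabiliser is a centraliser. We can therefore return to a finite cover by residual finiteness alone, without Scott's subgroup separability theorem \cite{Sco}.
\item For torus bundle domains, a short fixed point argument proves the lifting statement which \cite{DR2} takes from \cite[Lemmas 4.7 and 4.8]{CLMM}.
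\end{itemize}

The individual devices have precedents. The identity of two-forms is the classical passage to guiding centre coordinates for a charge in a magnetic field, and the model it produces is that of \cite[Lemma 3.10(2)]{DR2}. The separability of centralisers is a well-known observation; compare Long \cite{Lon}. Dividing by a lattice to move a Lagrangian into $T^*\T^n$ is also familiar; see e.g.\ \cite[Section 4.5]{ACLS}.

\section{The domains and their standard tori}\label{sec:domains}

We write $\T^2=\R^2/\Lambda$ for any lattice $\Lambda$, and give $T^*\T^2=\T^2_q\times\R^2_p$ the form $dp_1\wedge dq_1+dp_2\wedge dq_2$. Different lattices are related by linear changes of $q$ and $p$. The Lagrangians $T_p=\T^2\times\{p\}$ are called \textbf{flat tori}.

\subsection{Torus bundle domains}

Let the monodromy have eigenvalues $\kappa^{\pm1}$ with $\kappa>1$. In an eigenbasis it is the matrix $D=\operatorname{diag}(\kappa^{-1},\kappa)$, which preserves a lattice $\Lambda$. Put
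\[
\tilde V=\T^2\times\{p_1>0\},\qquad \lambda=p_1dq_1+p_2dq_2,\qquad \Phi(q,p)=(Dq,D^{-1}p).
\]
The torus bundle domain is $V=\tilde V/\langle\Phi\rangle$. As in \cite[Sections 2.5.2 and 3.2]{DR2}, it is taken with its cylindrical ends attached. The invariant function $p_1p_2$ is the second coordinate of a splitting $V\cong M\times\R$. We have $V_k=\tilde V/\langle\Phi^k\rangle$, and the standard fibres are the images of the flat tori.

\subsection{McDuff domains}\label{sec:mcduff}

Let $\Sigma=\Gamma\backslash\HH^2$ be a closed oriented hyperbolic surface. On the complement $W\subset T^*\Sigma$ of the zero section, let $r$ be the length of a covector and $\Theta$ the angular form of the Levi-Civita connection. The McDuff domain is
\[
V=\{r_-\le r\le r_+\}\subset W,\qquad \lambda=\lambda_{can}+\Theta,
\]
for any fixed $0<r_-<1<r_+$. (The sign of $\Theta$ is determined by the orientation of $\Sigma$.) For a subgroup $G\subset\Gamma$, we write $\Sigma_G=G\backslash\HH^2$ and denote the induced covers by $V_G\subset W_G$.

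Every non-trivial element of $\Gamma$ is a translation along a unique geodesic, its axis. The stabiliser $C\subset\Gamma$ of such a geodesic will be called an \textbf{axis group}. It acts freely and discretely on the axis, so it is generated by one translation, say of length $\ell$.

The annulus $\Sigma_C$ has Fermi coordinates $(s,t)\in\R\times\R/\ell\Z$, where $s$ is the hyperbolic sine of the signed distance to the closed geodesic $\{s=0\}$. We choose them so that $(1+s^2)^{-1/2}ds$, $(1+s^2)^{1/2}dt$ is an oriented orthonormal coframe. Write covectors as $a\,ds+b\,dt$, and let $\theta$ be their angle in this coframe. Then $\Theta=d\theta+s\,dt$, so on $W_C=\{(a,b)\ne0\}$ we have
\begin{equation}\label{eq:forms}
\lambda=a\,ds+(s+b)\,dt+d\theta,\qquad \omega=da\wedge ds+db\wedge dt+ds\wedge dt.
\end{equation}
Along $s=0$ this gives $\zeta=(1-r^{-2})(a\partial_a+b\partial_b)+r^{-2}(b\partial_s-a\partial_t)$, and hence
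\begin{equation}\label{eq:flow}
\zeta(r^2)=2(r^2-1).
\end{equation}
Since $\HH^2$ is homogeneous, \eqref{eq:flow} holds everywhere. Thus the backward Liouville flow $\psi^{-u}$ is defined on $W_C$ for all $u\ge0$, preserves the interior of $V_C$, and eventually carries any compact set into that interior.

We now give explicit models for the standard tori; the construction is due to \cite[Section 4.1]{CLMM}. For a simple closed curve $c\subset\R^2\setminus\{0\}$ enclosing the origin, set
\[
T(c)=\{s+b=0,\ (a,b)\in c\}\subset W_C.
\]
Scaling $s$ to zero deforms $T(c)$ to a circle bundle over the closed geodesic, so it is incompressible. On $T(c)$ we have $\lambda=-a\,db+d\theta$, which is pulled back from $c$. Hence $T(c)$ is Lagrangian, and it is exact precisely when $c$ encloses area $2\pi$.

The $T(c)$ are the incompressible $\partial_t$-invariant tori in the hypersurface $\{\lambda(\partial_t)=0\}$. Since $\partial_t$ preserves $\lambda$, the backward Liouville flow preserves this description. Therefore $V_C$ contains such tori, including exact ones. If the closed geodesic embeds in $\Sigma$ and $T(c)\subset V_C$ embeds in $V$, its image is a \textbf{circle-bundle torus} of $V$. Nothing below depends on this choice of models, because Proposition \ref{prp:connect} allows \emph{any} weakly exact torus in $V_C$ as the end of the isotopy.

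\section{Proof of the classification (Theorem \ref{thm:a})}

These are the two symplectic results that we quote.

\begin{thm}[Shevchishin \cite{She}; see also Nemirovski \cite{Nem}]\label{thm:klein}
The Klein bottle has no Lagrangian embedding into the standard symplectic $\C^2$.
\end{thm}

\begin{thm}[{\cite[Theorem B]{DR1}}, extending \cite{DRGI}]\label{thm:torus}
Let $\Omega\subset\R^2$ be open and convex. Every weakly exact Lagrangian torus in $\T^2\times\Omega$ is Hamiltonian isotopic, inside $\T^2\times\Omega$, to a flat torus.
\end{thm}

In \cite{DR1} the isotopy ends at the graph of a closed one-form $p+df$. Its mean value $p$ lies in $\Omega$ by convexity, and the graphs of $p+(1-u)\,df$ continue the isotopy to $T_p$.

We will use the following lemma in both directions.

\begin{lma}\label{lma:cover}
Let $\pi\colon X'\to X$ be a symplectic covering which is injective on a Lagrangian $L'$, and put $L=\pi(L')$. Then $L$ is weakly exact if and only if $L'$ is. The same is true of incompressibility.
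\end{lma}

\begin{proof}
A disc with boundary on $L'$ projects to a disc of the same area with boundary on $L$. Conversely, lift a disc with boundary on $L$ so that one boundary point lies on $L'$. Since $L'\to L$ is a diffeomorphism, uniqueness of path lifting puts the whole boundary on $L'$. The last claim holds because coverings are injective on fundamental groups.
\end{proof}

\subsection{Restrictions common to both families}

\begin{lma}\label{lma:euler}
A Lagrangian $L\subset V$ is diffeomorphic to $\T^2$ or to $\#^{2k}\RP^2$ with $k\ge1$.
\end{lma}

\begin{proof}
The interior of $V$ is diffeomorphic to $M\times\R$, so a translation displaces $L$ and its self-intersection number vanishes. The normal bundle of $L$ is $T^*L$. Hence $\chi(L)=0$ if $L$ is orientable, and $\chi(L)$ is even in any case.
\end{proof}

It remains to exclude the Klein bottle $\#^2\RP^2$ and to treat weakly exact tori. For both surfaces, every homomorphic image of $\pi_1(L)$ is generated by two elements $g,h$ with
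\begin{equation}\label{eq:relation}
hgh^{-1}=g^{\pm1}.
\end{equation}

\begin{lma}\label{lma:none}
There is no Lagrangian Klein bottle in $T^*\T^2$. There is neither a Lagrangian Klein bottle nor a weakly exact torus in $T^*(S^1\times\R)$.
\end{lma}

\begin{proof}
Take $\Lambda=(2\pi\Z)^2$. Any compact subset of $T^*\T^2$ can be translated into $\{p_1,p_2>0\}$, which embeds symplectically in $\C^2$ by $z_j=\sqrt{2p_j}\,e^{iq_j}$. The first claim thus follows from Theorem \ref{thm:klein}.

Now let $L\subset T^*(S^1\times\R)$ be a Lagrangian. For large $N$, the covering
\[
T^*(S^1\times\R)\longrightarrow T^*(S^1\times\R/N\Z)=T^*\T^2
\]
is injective on $L$. So $L$ is not a Klein bottle. If $L$ were a weakly exact torus, its image would be weakly exact by Lemma \ref{lma:cover}, and hence incompressible by Theorem \ref{thm:torus}. This is impossible, since the map $\Z^2=\pi_1(L)\to\pi_1(T^*\T^2)$ factors through $\pi_1(S^1\times\R)=\Z$.
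\end{proof}

\subsection{Part (1): The torus bundle case}

\begin{lma}\label{lma:sol}
Any torus or Klein bottle $L\subset V$ lifts to $\tilde V$ or to a cover symplectomorphic to $T^*(S^1\times\R)$.
\end{lma}

\begin{proof}
The group $\pi_1(V)$ acts on the universal cover $\R^2\times\{p_1>0\}$ by the cotangent lifts of the affine maps $q\mapsto D^nq+v$, where $n\in\Z$ and $v\in\Lambda$. Such a map is a translation if $n=0$, and has exactly one fixed point otherwise. Let $g,h$ generate the image of $\pi_1(L)$ and satisfy \eqref{eq:relation}. If both are translations, then $L$ lifts to $\tilde V$.

Otherwise $g$ and $h$ have a common fixed point. Indeed, if $g$ is not a translation, then $h$ preserves its unique fixed point by \eqref{eq:relation}. If $g$ is the translation by $v$, then $h$ has linear part $D^n$ with $n\ne0$, and \eqref{eq:relation} reads $D^nv=\pm v$. This forces $v=0$, so the fixed point of $h$ will do.

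Move the origin of the $q$-plane to this point. The image of $\pi_1(L)$ is then generated by $(q,p)\mapsto(D^mq,D^{-m}p)$ for some $m\ge1$. Since
\[
\omega=d(-q_1\,dp_1+p_2\,dq_2),
\]
the universal cover is the cotangent bundle of the half-plane $\{(p_1,q_2):p_1>0\}$, with fibre coordinates $(-q_1,p_2)$. The generator is the cotangent lift of the dilation of this half-plane by $\kappa^m$. The quotient, to which $L$ lifts, is therefore $T^*(S^1\times\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:a} for torus bundle domains]
Since $\tilde V\subset T^*\T^2$, Lemmas \ref{lma:none} and \ref{lma:sol} exclude Klein bottles. Together with Lemma \ref{lma:cover}, they also show that a weakly exact torus $L$ has a weakly exact lift $\tilde L\subset\tilde V$. In particular, $L$ lifts to every $V_k$.

By Theorem \ref{thm:torus}, a Hamiltonian isotopy of $\tilde V$ takes $\tilde L$ to a flat torus. So $\tilde L$, and hence $L$, is incompressible. After a cut-off away from the moving torus, the Hamiltonian is supported in $\{\delta\le p_1\le R\}$ for some $0<\delta<R$. This set embeds in $V_k$ whenever $\kappa^k>R/\delta$. For all such $k$, the Hamiltonian pushes forward to $V_k$ and generates the required isotopy.
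\end{proof}

\subsection{Part (2): The McDuff case}

\begin{lma}\label{lma:axis}
Any torus or Klein bottle $L\subset V$ lifts to $V_C$ for some axis group $C$. Moreover, $W_C$ is symplectomorphic to $\T^2\times\{p_2>0\}\subset T^*\T^2$.
\end{lma}

\begin{proof}
Let $g,h$ generate the image of $\pi_1(L)$ in $\Gamma$ and satisfy \eqref{eq:relation}. If $g\ne1$, then $h$ preserves the axis of $g$. If $g=1$, the image is cyclic. In both cases the image lies in an axis group $C$, and so $L$ lifts to $V_C$.

The symplectic form in \eqref{eq:forms} can be rewritten as
\[
\omega=d(s+b)\wedge d(t-a)+db\wedge da.
\]
The formulas
\[
p_1=s+b,\qquad q_1=t-a,\qquad \sqrt{2p_2}\,e^{iq_2}=b+ia
\]
define a diffeomorphism from $W_C$ onto $(\R/\ell\Z\times\R/2\pi\Z)\times\{p_2>0\}$, under which $\omega$ thus becomes $dp_1\wedge dq_1+dp_2\wedge dq_2$.
\end{proof}

\begin{prp}\label{prp:connect}
Any two weakly exact tori $L_0,L_1\subset V_C$ are incompressible and Lagrangian isotopic in $V_C$. If both are exact, they are isotopic in $V_C$ through exact Lagrangians.
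\end{prp}

\begin{proof}
The tori are weakly exact in $W_C$, which deformation retracts onto $V_C$. By Lemma \ref{lma:axis} and Theorem \ref{thm:torus}, they are Hamiltonian isotopic in $W_C$ to flat tori $T_{p}$ and $T_{p'}$. In particular they are incompressible. Inserting the flat tori over the segment from $p$ to $p'$ gives a Lagrangian isotopy $L_v\subset W_C$, $v\in[0,1]$.

The form $\lambda-p_1dq_1-p_2dq_2$ is closed on $W_C$. Hence the classes of $\lambda$ on $T_p$ and on $T_{p'}$ differ by $p-p'\in H^1(\T^2;\R)$. If $L_0$ and $L_1$ are exact, both classes vanish. Then $p=p'$, and all the $L_v$ are exact.

Finally, use \eqref{eq:flow} to choose $\tau\ge0$ such that all $\psi^{-\tau}(L_v)$ lie in the interior of $V_C$. Follow the Liouville flow from $L_0$ to $\psi^{-\tau}(L_0)$, then the path $\psi^{-\tau}(L_v)$, and then the flow from $\psi^{-\tau}(L_1)$ to $L_1$. This isotopy stays in the interior of $V_C$. It has the required properties because $(\psi^{-u})^*\lambda=e^{-u}\lambda$.
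\end{proof}

To return to a finite cover, recall that $\Gamma$ is \textbf{residually finite} \cite{Hem}: given finitely many non-trivial elements, there is a homomorphism to a finite group which kills none of them.

\begin{lma}\label{lma:finite}
Let $C$ be an axis group and $K\subset\Sigma_C$ a compact set. There is a subgroup $G\subset\Gamma$ of finite index, containing $C$, such that $\Sigma_C\to\Sigma_G$ is injective on $K$.
\end{lma}

\begin{proof}
Let $\gamma$ generate $C$, and choose a compact set $\hat K\subset\HH^2$ which projects onto $K$. The set
\[
F=\{f\in\Gamma\setminus C: f\hat K\cap\hat K\ne\emptyset\}
\]
is finite. An element that commutes with $\gamma$ preserves its axis, so $[f,\gamma]\ne1$ for all $f\in F$. Choose a homomorphism $\rho$ from $\Gamma$ to a finite group which kills none of these commutators, and let $G$ be the preimage of the centraliser of $\rho(\gamma)$. Then $G$ has finite index, contains $C$, and is disjoint from $F$. Consequently, two points of $\hat K$ in the same $G$-orbit are in the same $C$-orbit.
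\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:a} for McDuff domains]
Lemmas \ref{lma:none} and \ref{lma:axis} exclude Klein bottles. Let $L$ be a weakly exact torus. By Lemmas \ref{lma:axis} and \ref{lma:cover}, it has a weakly exact lift $L_0\subset V_C$, which is exact if $L$ is. Let $L_1\subset V_C$ be any of the tori $T(c)$ from Subsection \ref{sec:mcduff}, chosen to be exact if $L$ is. Proposition \ref{prp:connect} joins the two by incompressible Lagrangian tori $L_v\subset V_C$. In particular, $L$ is incompressible.

Apply Lemma \ref{lma:finite} to a compact set $K\subset\Sigma_C$ containing the closed geodesic and the projections of all the $L_v$, and put $V'=V_G$. The covering $V_C\to V'$ is injective over $K$. So the $L_v$ project to an isotopy of embedded Lagrangian tori in $V'$, which are incompressible and therefore weakly exact. The isotopy starts at a lift of $L$ and ends at a circle-bundle torus over a simple closed geodesic of $\Sigma_G$.

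If $L$ is exact, Proposition \ref{prp:connect} lets us take all the $L_v$ to be exact. Their images then form an isotopy of closed exact Lagrangians in $V'$, and any such isotopy is induced by a Hamiltonian isotopy.
\end{proof}

\begin{rmk}\label{rmk:necessary}
Theorem \ref{thm:a} in turn implies Theorem \ref{thm:klein} and the case $\Omega=\R^2$ of Theorem \ref{thm:torus}, so every proof has to quote or reprove them. Indeed, a Lagrangian Klein bottle in $\C^2$ could be rescaled into a Darboux chart of $V$. A weakly exact torus in $T^*\T^2$ can be translated into $\{N<p_1<\kappa N\}$ for large $N$. It then embeds in a torus bundle domain, and the isotopy given by Part (1) lifts to $\tilde V\subset T^*\T^2$.
\end{rmk}

\begin{thebibliography}{CLMM}

\bibitem[ACLS]{ACLS}
M.~S. Atallah, J.-P. Chass\'e, R.~Leclercq, and E.~Shelukhin.
Weinstein exactness of nearby Lagrangians and related questions.
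Preprint, arXiv:2410.04158, 2024.

\bibitem[CLMM]{CLMM}
K.~Cieliebak, O.~Lazarev, T.~Massoni, and A.~Moreno.
Floer theory of Anosov flows in dimension three.
Preprint, arXiv:2211.07453, 2022.

\bibitem[DR1]{DR1}
G.~Dimitroglou~Rizell.
The classification of Lagrangians nearby the Whitney immersion.
{\em Geom. Topol.}, 23(7):3367--3458, 2019.

\bibitem[DR2]{DR2}
G.~Dimitroglou~Rizell.
On weakly exact Lagrangians in Liouville bi-fillings.
Preprint, arXiv:2412.20941, 2024.

\bibitem[DRGI]{DRGI}
G.~Dimitroglou~Rizell, E.~Goodman, and A.~Ivrii.
Lagrangian isotopy of tori in $S^2\times S^2$ and $\mathbb{C}P^2$.
{\em Geom. Funct. Anal.}, 26(5):1297--1358, 2016.

\bibitem[Gei]{Gei}
H.~Geiges.
Examples of symplectic 4-manifolds with disconnected boundary of contact type.
{\em Bull. London Math. Soc.}, 27:278--280, 1995.

\bibitem[Hem]{Hem}
J.~Hempel.
Residual finiteness of surface groups.
{\em Proc. Amer. Math. Soc.}, 32:323, 1972.

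\bibitem[Jac]{Jac}
W.~Jaco.
On certain subgroups of the fundamental group of a closed surface.
{\em Proc. Cambridge Philos. Soc.}, 67:17--18, 1970.

\bibitem[Lon]{Lon}
D.~D. Long.
Immersions and embeddings of totally geodesic surfaces.
{\em Bull. London Math. Soc.}, 19:481--484, 1987.

\bibitem[LS]{LS}
F.~Lalonde and J.-C. Sikorav.
Sous-vari\'et\'es lagrangiennes et lagrangiennes exactes des fibr\'es cotangents.
{\em Comment. Math. Helv.}, 66(1):18--33, 1991.

\bibitem[McD]{McD}
D.~McDuff.
Symplectic manifolds with contact type boundaries.
{\em Invent. Math.}, 103(3):651--671, 1991.

\bibitem[Mit]{Mit}
Y.~Mitsumatsu.
Anosov flows and non-Stein symplectic manifolds.
{\em Ann. Inst. Fourier (Grenoble)}, 45(5):1407--1421, 1995.

\bibitem[Nem]{Nem}
S.~Nemirovski.
Lagrangian Klein bottles in $\mathbb{R}^{2n}$.
{\em Geom. Funct. Anal.}, 19:902--909, 2009.

\bibitem[Sco]{Sco}
P.~Scott.
Subgroups of surface groups are almost geometric.
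{\em J. London Math. Soc. (2)}, 17(3):555--565, 1978.

\bibitem[She]{She}
V.~V. Shevchishin.
Lagrangian embeddings of the Klein bottle and the combinatorial properties of mapping class groups.
{\em Izv. Ross. Akad. Nauk Ser. Mat.}, 73(4):153--224, 2009.

\end{thebibliography}

\end{document}
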